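# Rokhlin towers for strongly outer actions: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gardella, Hirshberg and Vaccaro relating strong outerness, the weak tracial Rokhlin property and finite Rokhlin dimension. It uses no complemented partitions of unity, no classification of actions on von Neumann algebras, and no model actions on dimension drop algebras. It needs no hypothesis on the orbits of traces, and it lowers the bound on the Rokhlin dimension from 2 to the optimal value 1.

## 1. Introduction

**Theorem.** *Let $A$ be a separable, simple, unital, nuclear C\*-algebra with $T(A)\neq\emptyset$. Let $\alpha$ be an action of a countable discrete amenable group $G$ on $A$. The following are equivalent:*

1. *$\alpha$ is strongly outer.*
2. *$\alpha\otimes\mathrm{id}_{\mathcal Z}$ has the weak tracial Rokhlin property.*

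*If $G$ is residually finite, they are also equivalent to:*

3. *$\alpha\otimes\mathrm{id}_{\mathcal Z}$ has finite Rokhlin dimension.*
4. *$\alpha\otimes\mathrm{id}_{\mathcal Z}$ has Rokhlin dimension at most $1$.*

The condition $T(A)\ne\emptyset$ holds whenever $A$ is stably finite.

### Previous results

Gardella, Hirshberg and Vaccaro [GHV, Theorem A] proved this with the bound 2 in (4), assuming that the orbits of $G$ on $T(A)$ are finite and of bounded size. Earlier cases of (1)⇔(2) are due to Echterhoff–Lück–Phillips–Walters [ELPW], Matui–Sato [MS2] and Wang [Wa]. Liao [Li] proved cases of (1)⇔(3) for $\mathbb Z^m$. For outer actions on Kirchberg algebras, Szabó [Sz1] obtained the bound 1.

Szabó and Wouters [SW] later removed the orbit hypothesis from the local-to-global step of [GHV], using a more elaborate version of complemented partitions of unity. I know of no proof of [GHV, Theorem A] other than the original and the variants obtained by substituting such results into it.

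### What is new

The main contribution is the proof. Each of the three long parts of [GHV] is replaced by an elementary argument.

| Task | In [GHV] | Here |
|---|---|---|
| Estimates uniform over all traces | Equivariant complemented partitions of unity, based on [CETWW] | Hahn–Banach (§3) |
| A model action in the central sequence algebra | The Ocneanu and Sutherland–Takesaki classification theorems | A vector of minimal norm and a Taylor expansion (§§3–4) |
| Passing from trace to norm | Equivariant property (SI) and an equivariant presentation of dimension drop algebras | Ordinary property (SI) and a path of plane rotations (§6) |

No result of [GHV] or [SW] is used. Of the results quoted in §2, none concerns group actions on noncommutative algebras.

I have not seen the bound 1, or the theorem without the orbit hypothesis, stated in this generality. I have not had access to the full text of the recent preprint [P2] on classifying strongly outer actions, so I cannot exclude overlap with these two improvements.

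### Sources of ideas

Central limit arguments in central sequence algebras were used in a preprint of OpenAI to construct invariant Haar unitaries; see Gardella's account and extension [Ga]. Gaussian actions are used in [P1] to derive a Rokhlin property for compact group actions on factors. Here a central limit argument produces a unitary with independent translates.

Hahn–Banach arguments over the trace space appear in [CCEGSTW], and the minimal vector argument is classical. Lemma 6 is Kirchberg's $\sigma$-ideal argument [KR], made equivariant as in [Li, GHV]. Averaging property (SI) along a tower is an idea of Matui and Sato [MS2]. Lemma 7 is a form of Berg's gradual exchange technique.

## 2. Definitions and quoted results

Put $B=A\otimes\mathcal Z$ and $\beta=\alpha\otimes\mathrm{id}_{\mathcal Z}$. Fix a free ultrafilter $\omega$ on $\mathbb N$, and let $B_\omega$ be the norm ultrapower. Let $T_\omega$ be the set of limit traces $(b_n)\mapsto\lim_\omega\tau_n(b_n)$, where $\tau_n\in T(B)$. Put
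$$\|y\|_2=\sup_{\tau\in T_\omega}\tau(y^*y)^{1/2},\qquad J=\{y\in B_\omega:\|y\|_2=0\},\qquad B^\omega=B_\omega/J.$$
We write $\beta$ for all induced actions and regard limit traces also as traces on $B^\omega$. The set $T_\omega$ is stable under $\tau\mapsto\tau\circ\beta_g$.

The following definitions are those of [GHV, §2].

The action $\alpha$ is **strongly outer** if, for every $g\ne1$ and every $\alpha_g$-invariant $\sigma\in T(A)$, the extension of $\alpha_g$ to $\pi_\sigma(A)''$ is outer.

A finite set $S\subseteq G$ is **$(K,\delta)$-invariant** if $|S\cap\bigcap_{k\in K}kS|\ge(1-\delta)|S|$.

The action $\beta$ has the **weak tracial Rokhlin property** if, for every finite $K\subseteq G$ and $\delta>0$, there are $(K,\delta)$-invariant sets $S_1,\dots,S_n$ and pairwise orthogonal positive contractions $f_{\ell,g}\in B_\omega\cap B'$, for $g\in S_\ell$, such that:

- $\beta_{gh^{-1}}(f_{\ell,h})=f_{\ell,g}$ for $g,h\in S_\ell$;
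- $1-\sum_{\ell,g}f_{\ell,g}\in J$;
- $\tau(f_{\ell,g})$ is positive and independent of $\tau\in T_\omega$ and $g\in S_\ell$.

For residually finite $G$, the action $\beta$ has **Rokhlin dimension at most $d$** if, for every normal subgroup $H$ of finite index, there are positive contractions $f^{(i)}_\gamma\in B_\omega\cap B'$, for $0\le i\le d$ and $\gamma\in G/H$, such that
$$\beta_g(f^{(i)}_\gamma)=f^{(i)}_{g\gamma},\qquad f^{(i)}_\gamma f^{(i)}_{\gamma'}=0\ \ (\gamma\ne\gamma'),\qquad \sum_{i,\gamma}f^{(i)}_\gamma=1.$$

**Saturation.** We use the standard diagonal argument [KR, Lemma 3.1] in the following form. Consider countably many quantities
$$\|P(y)\|,\qquad \|P(y)\|_2\qquad\text{or}\qquad \sup_{\tau\in T_\omega}|\tau(P(y))|.$$
Here $y$ is a finite tuple of contractions or positive contractions in $B_\omega$, and each $P$ is a \*-polynomial in the translates of $y$, with coefficients in $B_\omega$. If any finitely many of these quantities can be made simultaneously arbitrarily small, then all can be made zero at once. This applies because each quantity is the ultralimit of the corresponding quantities in $B$. For the last two kinds of quantity, the same statement holds in $B^\omega$.

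Beyond textbook material, we quote four results.

**(Z)** [JS] The Jiang–Su algebra is separable, simple, unital and nuclear, has no nontrivial projections, and satisfies $\mathcal Z\cong\mathcal Z^{\otimes\infty}$. It has a unique trace $\tau_{\mathcal Z}$, whose GNS closure is the hyperfinite II$_1$ factor $\mathcal R$.

**(C)** (Connes; see [Ta, Theorem XVI.1.5].) An injective von Neumann algebra $M$ of type II$_1$ with separable predual is isomorphic to $Z(M)\bar\otimes\mathcal R$.

**(T)** [CJKMST, Theorem 3.6] Let a countable amenable group $G$ act freely on a standard probability space, preserving the measure. For every finite $K\subseteq G$ and $\delta>0$, there are $(K,\delta)$-invariant sets $S_1,\dots,S_n$ and Borel sets $C_1,\dots,C_n$ such that the sets $gC_\ell$, for $g\in S_\ell$, partition a conull set.

**(SI)** (Matui–Sato [MS1], with strict comparison supplied by [Rø]; see also [KR], or [Sz2, Theorem B] for the trivial group.) Since $B$ is separable, simple, unital, nuclear and $\mathcal Z$-stable, the following holds. If $c,f\in B_\omega\cap B'$ are positive contractions with $c\in J$ and $\inf_k\inf_{\tau\in T_\omega}\tau(f^k)>0$, then some $y\in B_\omega\cap B'$ satisfies $y^*y=c$ and $fy=y$.

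The tensor factor $\mathcal Z$ supplies invariant projections in the usual way.

**Lemma 1.** *For every separable $D\subseteq B^\omega$ and $m\geq1$, there are $G$-invariant projections $q_1,\dots,q_m\in B^\omega\cap D'$ with sum $1$ such that $\tau(dq_j)=\tau(d)/m$ for all $d\in D$ and $\tau\in T_\omega$.*

*Proof.* By (Z) and Kaplansky's density theorem, there are positive contractions $z_{j,n}\in\mathcal Z$ converging in 2-norm, as $n\to\infty$, to $m$ projections in $\mathcal R$ of trace $1/m$ and sum 1.

Write $B=A\otimes\mathcal Z^{\otimes\infty}$ and $B_k=A\otimes\mathcal Z^{\otimes k}$. Represent a dense sequence $(d_i)$ in $D$ by bounded sequences $(d_{i,n})_n$ in $\bigcup_kB_k$. Choose $k(n)$ with $d_{1,n},\dots,d_{n,n}\in B_{k(n)}$. Let $q_j$ be represented by $z_{j,n}$ placed in the copy of $\mathcal Z$ numbered $k(n)+1$.

Since $\mathcal Z$ has a unique trace, every trace on $B_k\otimes\mathcal Z$ satisfies $\tau(b\otimes z)=\tau(b\otimes1)\tau_{\mathcal Z}(z)$. All the assertions follow. ∎

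## 3. A central element with uncorrelated translates

In §§3–6 we assume that $\alpha$ is strongly outer.

Given finite sets $F\subseteq B$ and $K\subseteq G\setminus\{1\}$, let $\mathcal P(F,K)$ be the following finite list of expressions in a variable $u$:
$$[u,b]^*[u,b]\quad(b\in F),\qquad\qquad b\,u\,\beta_g(u)^*\quad(b\in F,\ g\in K).$$

**Lemma 2.** *For $\tau_1,\dots,\tau_r\in T(B)$ and $\varepsilon>0$, there are unitaries $u_1,\dots,u_m\in B$ such that*
$$\Big|\frac1m\sum_{j=1}^m\tau_l(P(u_j))\Big|<\varepsilon\qquad(1\le l\le r,\ P\in\mathcal P(F,K)).$$

*Proof.* Write $\tau_l=\sigma_l\otimes\tau_{\mathcal Z}$. Let $M_0$ be the weak closure of $A$ in the representation $\bigoplus_{l}\bigoplus_{g\in G}\pi_{\sigma_l}\circ\alpha_g$. The action $\alpha$ extends to $M_0$, since it permutes the summands. A convex combination $\rho_0$ of the traces $\sigma_l\circ\alpha_g$, with all weights positive, is a faithful normal trace on $M_0$.

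Put $M=M_0\bar\otimes\mathcal R$ and $\rho=\rho_0\otimes\tau_{\mathcal R}$. Then $B$ is strongly dense in $M$, the action $\beta$ extends to $M$, and each $\tau_l$ is dominated by a multiple of $\rho$. The algebra $M$ is of type II$_1$, and it is injective because $B$ is nuclear.

*Claim. If $g\ne1$ and $w\in M$ satisfies $yw=w\beta_g(y)$ for all $y\in M$, then $w=0$.*

Suppose $w\neq0$. Applying a suitable slice map gives a nonzero $w_0\in M_0$ with $yw_0=w_0\alpha_g(y)$ for all $y\in M_0$. This relation and its adjoint show that $w_0^*w_0$ and $w_0w_0^*$ are central. Their supports are equivalent central projections, so they are the same projection $z$. The polar part $v$ of $w_0$ is therefore a unitary in $zM_0$ with $z\alpha_g(y)=v^*yv$.

It follows that the trace $a\mapsto\rho_0(za)/\rho_0(z)$ on $A$ is $\alpha_g$-invariant. Its GNS closure is $zM_0$, where $\alpha_g$ extends to $\mathrm{Ad}\,v^*$. This contradicts strong outerness and proves the claim.

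Let $\eta>0$. By (C), there is a unital matrix subalgebra $N\subseteq M$ such that each $b\in F$ is within $\eta$, in $\|\cdot\|_{2,\rho}$, of the algebra generated by $N$ and $Z(M)$. Put $Q=N'\cap M$. Then
$$\|[u,b]\|_{2,\rho}\le2\eta\qquad(u\in U(Q),\ b\in F).\tag{3.1}$$

In the Hilbert space $L^2(M,\rho)^K$, consider the closed convex hull of the tuples $(u\beta_g(u)^*)_{g\in K}$ with $u\in U(Q)$. It consists of tuples of contractions in $M$. For $u\in U(Q)$, it is preserved by the isometry $(y_g)\mapsto(uy_g\beta_g(u)^*)$. Its unique element $(w_g)$ of minimal norm is fixed by these isometries, so
$$yw_g=w_g\beta_g(y)\qquad(y\in Q).$$

Fix $g\in K$, let $(e_{ij})$ be matrix units for $N$, and put $w^{ij}=\sum_ke_{ki}\,w_g\,\beta_g(e_{jk})$. The relation $yw^{ij}=w^{ij}\beta_g(y)$ holds for $y\in Q$ and for every matrix unit $y$. It therefore holds on $M=\operatorname{span}NQ$. By the claim, $w^{ij}=0$, and hence $w_g=\sum_{i,j}e_{ij}w^{ij}=0$.

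Thus there are $u_1,\dots,u_m\in U(Q)$, repetitions allowed, with
$$\Big\|\frac1m\sum_ju_j\beta_g(u_j)^*\Big\|_{2,\rho}<\eta\qquad(g\in K).\tag{3.2}$$
For small $\eta$, (3.1) and (3.2) give the required inequalities. Finally, $U(B)$ is strongly dense in $U(M)$ by Kaplansky's theorem, and each function $u\mapsto\tau_l(P(u))$ is strongly continuous on $U(M)$. So we may take the $u_j$ in $B$. ∎

**Proposition 3.** *For every separable $G$-invariant C\*-subalgebra $D\subseteq B^\omega$, there is a self-adjoint $x\in B^\omega\cap D'$ with $\|x\|\le\sqrt2$ such that*
$$\tau(d\,\beta_g(x))=0,\qquad \tau(d\,\beta_g(x)\beta_h(x))=\delta_{g,h}\,\tau(d)\tag{3.3}$$
*for all $d\in D$, $g,h\in G$ and $\tau\in T_\omega$.*

*Proof.* **Step 1: all traces at once.** Fix $F$, $K$ and $\varepsilon$, and write $\mathcal P=\mathcal P(F,K)$. Each $u\in U(B)$ defines an element
$$\hat u=\big(\tau\mapsto\tau(P(u))\big)_{P\in\mathcal P}$$
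of the Banach space $C(T(B))^{\mathcal P}$.

Every bounded functional on $C(T(B))$ is a linear combination of probability measures. On functions of the form $\tau\mapsto\tau(b)$, a probability measure acts as evaluation at one trace, its barycentre. Lemma 2 therefore says that $0$ is in the weak closure of the convex hull of the $\hat u$. By Hahn–Banach, it is in the norm closure. So there are $u_1,\dots,u_m\in U(B)$ with
$$\sup_{\tau\in T(B)}\Big|\frac1m\sum_j\tau(P(u_j))\Big|<\varepsilon\qquad(P\in\mathcal P).$$

Apply Lemma 1 to $B\subseteq B^\omega$, and form the unitary $\tilde u=\sum_ju_jq_j$. The $q_j$ are invariant and commute with $B$, so $P(\tilde u)=\sum_jP(u_j)q_j$. Hence
$$\tau(P(\tilde u))=\frac1m\sum_j\tau(P(u_j))\qquad(\tau\in T_\omega).$$
A suitable term of a sequence of contractions representing $\tilde u$ is then a contraction $y\in B$ with
$$\tau(1-y^*y)<\varepsilon,\qquad|\tau(P(y))|<\varepsilon\qquad(\tau\in T(B),\ P\in\mathcal P).\tag{3.4}$$

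**Step 2: passing to $D$.** Represent a dense sequence $(d_i)$ in $D$ by bounded sequences $(d_{i,n})_n$ in $B$. Let finite sets $K_n$ increase to $G\setminus\{1\}$. Choose $y_n$ as in (3.4) for $F=\{d_{1,n},\dots,d_{n,n}\}$, $K=K_n$ and $\varepsilon=1/n$. Then $(y_n)$ represents a unitary $u\in B^\omega\cap D'$ with
$$\tau(d\,u\beta_g(u)^*)=\delta_{g,1}\tau(d)\qquad(d\in D,\ g\in G,\ \tau\in T_\omega).$$
Since $u$ commutes with $D$, we also have
$$\tau(d\,u^*\beta_g(u))=\overline{\tau(d^*u\beta_g(u)^*)}=\delta_{g,1}\tau(d).$$

**Step 3: a self-adjoint element.** Apply Lemma 1, with $m=4$, to the C\*-algebra $D_1$ generated by $D$ and the translates of $u$. The unitary $\zeta=\sum_{j=1}^4\mathrm i^jq_j$ is invariant and commutes with $D_1$. It satisfies $\tau(y\zeta^k)=0$ for $y\in D_1$ and $k=\pm1,\pm2$.

Put $x=(\zeta u+\zeta^*u^*)/\sqrt2$. Then $\tau(dx)=0$, and
$$\tau(d\,x\beta_g(x))=\tfrac12\tau(d\,u\beta_g(u)^*)+\tfrac12\tau(d\,u^*\beta_g(u))=\delta_{g,1}\tau(d).$$
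Since $D$ and $T_\omega$ are $G$-invariant, (3.3) follows. ∎

## 4. From uncorrelated to independent

Let $\mu$ be Haar measure on $\mathbb T^G$, and let $G$ act by the Bernoulli shift $(k\xi)_g=\xi_{k^{-1}g}$. The coordinate functions $z_g\in C(\mathbb T^G)$ satisfy $k\cdot z_g=z_{kg}$.

**Proposition 4.** *There is a unital equivariant \*-homomorphism $\pi:C(\mathbb T^G)\to B^\omega\cap B'$ such that $\tau(\pi(\varphi))=\int\varphi\,d\mu$ for all $\varphi$ and all $\tau\in T_\omega$.*

*Proof.* Put $D_0=B$. Recursively, let $x_n$ be given by Proposition 3 for $D_{n-1}$, and let $D_n$ be generated by $D_{n-1}$ and the translates of $x_n$. All these translates commute with $D_{n-1}$.

Consider a word in the translates of a unitary variable,
$$W(v)=\beta_{g_1}(v)^{k_1}\cdots\beta_{g_r}(v)^{k_r}\qquad(g_j\in G,\ k_j\in\mathbb Z),$$
and put
$$\nu(W)=\sum_{j,l}k_jk_l\,\delta_{g_j,g_l}=\sum_{g\in G}\Big(\sum_{j:\,g_j=g}k_j\Big)^2.$$
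With $y_j=k_j\beta_{g_j}(x_n)$ and $t>0$, Taylor's formula gives
$$W(e^{\mathrm itx_n})=1+\mathrm it\sum_jy_j-t^2\Big(\frac12\sum_jy_j^2+\sum_{j<l}y_jy_l\Big)+R,\qquad\|R\|\le C_Wt^3,$$
where $C_W=(\sqrt2\sum_j|k_j|)^3$. By (3.3), for every contraction $d\in D_{n-1}$ and every $\tau\in T_\omega$,
$$\big|\tau(d\,W(e^{\mathrm itx_n}))-(1-\tfrac12\nu(W)t^2)\,\tau(d)\big|\le C_Wt^3.\tag{4.1}$$

Now take $t=n^{-2/5}$ and $v_n=e^{\mathrm itx_1}\cdots e^{\mathrm itx_n}\in B^\omega\cap B'$. Translates of different $x_j$ commute, so
$$W(v_n)=W(e^{\mathrm itx_1})\cdots W(e^{\mathrm itx_n}).$$
For large $n$ we have $0\le1-\frac12\nu(W)t^2\le1$. Applying (4.1) once for each factor gives
$$\sup_{\tau\in T_\omega}\big|\tau(W(v_n))-(1-\tfrac12\nu(W)n^{-4/5})^n\big|\le C_W\,n^{-1/5}.$$
The power on the left equals 1 if $\nu(W)=0$, and tends to 0 otherwise. There are countably many words, so saturation gives a unitary $v\in B^\omega\cap B'$ such that, for all $W$ and all $\tau\in T_\omega$,
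$$\tau(W(v))=\begin{cases}1&\text{if }\nu(W)=0,\\0&\text{otherwise.}\end{cases}\tag{4.2}$$

If $W$ is the commutator $\beta_g(v)\beta_h(v)\beta_g(v)^{-1}\beta_h(v)^{-1}$, then $\nu(W)=0$. Hence
$$\|W(v)-1\|_2^2=\sup_\tau\big(2-2\operatorname{Re}\tau(W(v))\big)=0.$$
So the translates of $v$ commute, and $\pi(z_g)=\beta_g(v)$ defines a unital equivariant \*-homomorphism. By (4.2), $\tau\circ\pi$ agrees with Haar measure on all characters of $\mathbb T^G$, and hence on $C(\mathbb T^G)$. ∎

Amenability of $G$ has not been used so far.

## 5. The weak tracial Rokhlin property

**Corollary 5.** *For every finite $K\subseteq G$ and $\delta>0$, there are nonempty $(K,\delta)$-invariant sets $S_1,\dots,S_n$, numbers $\lambda_\ell>0$ and projections $r_\ell\in B^\omega\cap B'$ such that*
$$\sum_\ell\sum_{g\in S_\ell}\beta_g(r_\ell)=1,\qquad\tau(\beta_g(r_\ell))=\lambda_\ell\quad(g\in G,\ \tau\in T_\omega).$$
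*In particular, the projections in the sum are pairwise orthogonal.*

*Proof.* The shift is free on the invariant conull set of points with pairwise distinct coordinates. Take $S_\ell$ and $C_\ell$ from (T), discarding empty shapes and null bases, and put $\lambda_\ell=\mu(C_\ell)$.

Approximate $1_{C_\ell}$ in $L^2(\mu)$ by continuous functions $\varphi_\ell$ with values in $[0,1]$. Since $\|\pi(\varphi)\|_2=\|\varphi\|_{L^2(\mu)}$, the elements $\pi(\varphi_\ell)$ satisfy the required relations, including $r_\ell^2=r_\ell$, up to arbitrarily small errors in 2-norm and in trace. Apply saturation. ∎

**Lemma 6.** *Let $D\subseteq B^\omega\cap B'$ be a separable $G$-invariant C\*-subalgebra containing $1$. There is an equivariant positive linear map $L:D\to B_\omega\cap B'$ such that $L(1)\le1$, each $L(y)$ lifts $y$, and $L(y)L(z)=0$ whenever $yz=0$.*

*Proof.* Choose a separable invariant C\*-algebra $C$ with $B\subseteq C\subseteq B_\omega$ whose image contains $D$. The ideal $C\cap J$ has an approximate unit that is quasicentral in $C$. Averaging it over a Følner set gives another one, which is also almost invariant in norm. Saturation gives an invariant positive contraction $e\in J\cap C'$ with $(1-e)(C\cap J)=0$.

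Put $L(y)=(1-e)\tilde y$, where $\tilde y\in C$ is any lift of $y$. This is well defined, linear, equivariant and positive, and it lifts $y$. The commutators $[\tilde y,b]$ with $b\in B$ lie in $C\cap J$, as does $\tilde y\tilde z$ when $yz=0$. Multiplication by $1-e$ kills them, which proves the remaining assertions. ∎

**Proof of (1)⇒(2).** Take the projections $r_\ell$ from Corollary 5, and apply Lemma 6 to the C\*-algebra generated by their translates. The elements $f_{\ell,g}=L(\beta_g(r_\ell))$ satisfy every condition in the definition. ∎

## 6. Two towers suffice

The next lemma absorbs a remainder $c$ into an element $b$, provided $b$ contains a copy of $c$ at each of the levels $1/m,\dots,m/m$.

**Lemma 7.** *Let $b,c$ be positive contractions in a unital C\*-algebra $E$, with $bc=0$. Suppose $s_1,\dots,s_m\in E$ satisfy $s_j^*s_j=c$ and $bs_j=\frac jm s_j$. Then there is a unitary $u\in E$ with*
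$$\|ubu^*-(b+c)\|\le1/m.$$

*Proof.* Index the matrix units of $M_{m+1}$ by $0,\dots,m$, and put $\Delta=\operatorname{diag}(0,\frac1m,\dots,1)$. We first construct a continuous path of unitaries with $U(0)=1$ and
$$\|U(t)\Delta U(t)^*-(\Delta+te_{00})\|\le1/m\qquad(0\le t\le1).\tag{6.1}$$

On the interval $I_j=[\frac{j-1}m,\frac jm]$, let $U(t)=R_j(t)U(\frac{j-1}m)$. Here $R_j(t)$ rotates the coordinate plane $\{0,j\}$ through an angle increasing from $0$ to $\pi/2$. Inductively, this step exchanges the diagonal entry $\frac{j-1}m$ in position $0$ with the entry $\frac jm$ in position $j$.

For $t\in I_j$, each of the two matrices in (6.1) is the direct sum of a block on $\{0,j\}$ and a diagonal matrix. The diagonal parts differ by at most $1/m$. Both blocks are self-adjoint with spectrum in $I_j$, so they also differ by at most $1/m$. This proves (6.1).

Put $s_0=c^{1/2}$, so that $bs_0=0$. From $\frac im s_i^*s_j=s_i^*bs_j=\frac jm s_i^*s_j$ we get $s_i^*s_j=\delta_{ij}c$. Let $s_j=v_jc^{1/2}$ be the polar decomposition in $E^{**}$. Then
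$$\psi:C_0((0,1],M_{m+1})\to E,\qquad\psi(y)=\sum_{i,j}v_i\,y_{ij}(c)\,v_j^*,$$
is a \*-homomorphism. Its range lies in $E$ because $v_ic^kv_j^*=s_ic^{k-1}s_j^*$ for $k\geq1$. Moreover,
$$\psi(te_{00})=c,\qquad b\psi(y)=\psi(\Delta y),\qquad\psi(y)b=\psi(y\Delta).$$
The unitary $u=1+\psi(U-1)$ therefore satisfies
$$ubu^*-b-c=\psi(U\Delta U^*-\Delta-te_{00}).$$
Now apply (6.1). ∎

**Proof of (1)⇒(4).** Fix a subgroup $H$ of finite index and an integer $m\ge1$. By saturation, it suffices to construct two towers that satisfy the definition exactly, except that their total sum is only within $1/m$ of $1$.

**Step 1: a tower modulo $J$.** With the data of Corollary 5, define for each coset $\gamma\in G/H$
$$p'_\gamma=\sum_\ell\sum_{g\in S_\ell\cap\gamma}\beta_g(r_\ell).$$
These projections have sum 1. For $k\in K$, cancelling common terms writes $\beta_k(p'_\gamma)-p'_{k\gamma}$ as a difference of two projections. Each has trace at most
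$$\sum_\ell|S_\ell\setminus kS_\ell|\,\lambda_\ell\le\delta\sum_\ell|S_\ell|\lambda_\ell=\delta.$$
So $\|\beta_k(p'_\gamma)-p'_{k\gamma}\|_2\le2\sqrt\delta$. Saturation gives projections $p_\gamma\in B^\omega\cap B'$ with sum 1 and $\beta_g(p_\gamma)=p_{g\gamma}$ for all $g$ and $\gamma$.

**Step 2: lifting.** Keeping one tower at a time from Corollary 5, choose a Følner sequence $(F_n)$ and projections $e_n\in B^\omega\cap B'$ with the following properties. The translates $\beta_g(e_n)$, for $g\in F_n$, are pairwise orthogonal, and $\tau(e_n)$ is positive and independent of $\tau\in T_\omega$.

Take $q_1,\dots,q_m$ from Lemma 1 for the set consisting of $B$, the $p_\gamma$ and the $e_n$. Take $L$ from Lemma 6 for the invariant C\*-algebra generated by all $p_\gamma$, $e_n$ and $q_j$. Put
$$a_{\gamma,j}=L(p_\gamma q_j),\qquad h_j=L(q_j)=\sum_\gamma a_{\gamma,j},\qquad h=L(1)=\sum_jh_j,\qquad c=(1-2h)_+.$$
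The $a_{\gamma,j}$ are pairwise orthogonal positive contractions, and $\beta_g(a_{\gamma,j})=a_{g\gamma,j}$. The elements $h_j$, $h$ and $c$ lie in the fixed point algebra $E=(B_\omega\cap B')^G$. Since $h$ lifts $1$, we have $c\in J$.

**Step 3: there are $s_j\in E$ with $s_j^*s_j=c$ and $h_js_j=s_j$.** Fix $j$ and $n$, and put $f=L(e_nq_j)$. Then $\tau(f^k)=\tau(e_n)/m$ for all $k\geq1$ and $\tau\in T_\omega$. By (SI), there is $y\in B_\omega\cap B'$ with $y^*y=c$ and $fy=y$. Since $f\le h_j\le1$, we also have $h_jy=y$.

The elements $\beta_g(f)$, for $g\in F_n$, are pairwise orthogonal. Hence $\beta_g(y)^*\beta_{g'}(y)=\delta_{g,g'}c$ for $g,g'\in F_n$, and likewise for $g,g'$ in any one translate $kF_n$. So $s=|F_n|^{-1/2}\sum_{g\in F_n}\beta_g(y)$ satisfies
$$s^*s=c,\qquad h_js=s,\qquad\|\beta_k(s)-s\|\le2\Big(\frac{|kF_n\setminus F_n|}{|F_n|}\Big)^{1/2}\quad(k\in G).$$
Let $n\to\infty$ and apply saturation to obtain $s_j$.

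**Step 4: the two towers.** Define functions $[0,1]\to[0,1]$, vanishing at $0$, by
$$\eta_j(t)=\tfrac jm(2t-1)_+,\qquad\theta_j(t)=\min(2t,1)-\eta_j(t).$$
Put
$$b=\sum_{\gamma,j}\eta_j(a_{\gamma,j})=\sum_j\eta_j(h_j)\in E.$$
Since $0\le b\le(2h-1)_+$, we have $bc=0$. Since the $h_j$ are pairwise orthogonal and $h_js_j=s_j$, we have $bs_j=\frac jms_j$. Let $u\in E$ be given by Lemma 7, and set
$$f^{(0)}_\gamma=\sum_j\theta_j(a_{\gamma,j}),\qquad f^{(1)}_\gamma=u\Big(\sum_j\eta_j(a_{\gamma,j})\Big)u^*.$$
Each family consists of pairwise orthogonal positive contractions in $B_\omega\cap B'$. Since $u$ is invariant, $\beta_g(f^{(i)}_\gamma)=f^{(i)}_{g\gamma}$. Finally,
$$\sum_\gamma f^{(0)}_\gamma=\min(2h,1)-b=1-c-b,\qquad\sum_\gamma f^{(1)}_\gamma=ubu^*.$$
By Lemma 7, the total sum is within $1/m$ of $1$. ∎

## 7. The converse implications

The implication (4)⇒(3) is trivial. We include the standard argument for (2)⇒(1) and (3)⇒(1).

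Suppose that (1) fails. Then for some $g\ne1$ and some $\alpha_g$-invariant $\sigma\in T(A)$, a unitary $w\in\pi_\sigma(A)''$ implements $\alpha_g$. Put $\tau=\sigma\otimes\tau_{\mathcal Z}$, and let $\tau_\omega$ be the limit trace of the constant sequence $\tau$.

The unitary $w\otimes1$ implements $\beta_g$ on $\pi_\tau(B)''$, and it is a $\|\cdot\|_{2,\tau}$-limit of elements of $B$. Hence $\|\beta_g(f)-f\|_{2,\tau_\omega}=0$ for every $f\in B_\omega\cap B'$. If $f$ is positive and $f\beta_g(f)=0$, this gives $\tau_\omega(f^2)=0$. Thus
$$f\in(B_\omega\cap B')_+,\quad f\beta_g(f)=0\quad\Longrightarrow\quad\tau_\omega(f)=0.\tag{7.1}$$

If (2) holds, apply it with $K=\{g\}$ and $\delta=1/2$. A nonempty shape $S_\ell$ then contains both $k$ and $gk$ for some $k$. The element $f_{\ell,k}$ has positive trace and is orthogonal to $\beta_g(f_{\ell,k})=f_{\ell,gk}$. This contradicts (7.1).

If $G$ is residually finite and (3) holds, choose a normal subgroup $H$ of finite index with $g\notin H$. Then $g\gamma\ne\gamma$ for every $\gamma\in G/H$. By (7.1), every $f^{(i)}_\gamma$ has trace zero, which is impossible because their sum is $1$.

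This completes the proof of the Theorem. ∎

**Sharpness.** The flip action of $\mathbb Z/2$ on $A=\mathcal Z\otimes\mathcal Z$ is strongly outer, because the flip on $\mathcal R\bar\otimes\mathcal R$ is outer. Rokhlin dimension $0$ would give a nontrivial projection in $B_\omega$, and hence in $B\cong\mathcal Z$. So the bound in (4) cannot be lowered.

**Removing the factor $\mathcal Z$.** Whether $\alpha$ is cocycle conjugate to $\alpha\otimes\mathrm{id}_{\mathcal Z}$ is a separate question, treated in Theorems B and C of [GHV]. We neither use nor reprove those results. By the recent preprint [Ga, Theorem A], which credits the case of amenable groups to OpenAI, this always holds when $A$ is also $\mathcal Z$-stable. With that result, conditions (2)–(4) can be stated for $\alpha$ itself for such $A$.
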